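\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Gk}{\mathcal{G}^{k}}
\newcommand{\pM}{\partial M}

\begin{document}

\title[Generic Steklov eigenfunctions]{A short proof of the generic properties\\ of Steklov eigenfunctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^n$ be a smooth compact connected manifold with boundary. Wang proved that for a generic $C^k$ metric, $k>n-1$, the nonzero Steklov eigenvalues are simple and the boundary values of their eigenfunctions are Morse functions with regular zero set. We give a short proof, valid for all $2\le k\le\infty$. One explicit change of the metric inside a small ball is used both to split eigenvalues and to move eigenfunctions. No variation formula and no infinite dimensional transversality theorem is needed.
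\end{abstract}

\maketitle

\section{Introduction}

Let $(M^n,g)$ be a compact Riemannian manifold with boundary, and let $\nu$ be the outward unit normal. The Steklov problem \cite{S} asks for numbers $\lambda$ and functions $u\not\equiv0$ with
\begin{equation}\label{steklov}
\left\{
\begin{aligned}
\Delta u&=0 &&\text{in } M,\\
\partial_\nu u&=\lambda u &&\text{on } \pM .
\end{aligned}
\right.
\end{equation}
Equivalently, $u|_{\pM}$ is an eigenfunction of the Dirichlet-to-Neumann operator $\Lambda$. The work of Fraser and Schoen \cite{FS} ties this problem to free boundary minimal surfaces, and \cite{GP} surveys its spectral geometry.

This paper concerns the solutions of \eqref{steklov} for a typical metric. For second order elliptic operators, such questions were answered by Albert \cite{A1,A2} and Uhlenbeck \cite{U}. The Steklov case is due to Wang \cite{W}. Building on her approach, Battaglia, Pistoia and Provenzano \cite{BPP} treated interior critical points. Generic simplicity under perturbations of a Euclidean domain is proved in \cite{W2} and \cite{GMP}, and a version for graphs is proved in \cite{CHS}.

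We give a new proof of the main theorem of \cite{W}, in the following form.

\begin{thm}[Main Theorem]\label{main}
Let $M^n$, $n\ge2$, be a smooth compact connected manifold with nonempty smooth boundary, and let $k\in\{2,3,\dots,\infty\}$. For all $g$ in a residual subset of the space of $C^k$ metrics on $M$:
\begin{enumerate}
\item every nonzero Steklov eigenvalue is simple;
\item for every non-constant Steklov eigenfunction $u$, zero is a regular value of $u|_{\pM}$;
\item for every such $u$, the function $u|_{\pM}$ is Morse.
\end{enumerate}
\end{thm}

The statement in \cite{W} is for integers $k>n-1$, all of which are covered here. Connectedness of $M$ is implicit there. It is needed because an eigenfunction on one component can be extended by zero to the others. The boundary may be disconnected.

The proof in \cite{W} computes the variations of the harmonic extension and of $\Lambda$ with respect to $g$, and derives from them a density lemma. It then applies two infinite dimensional transversality theorems, whose hypotheses are checked by unique continuation from the boundary and by resolvent expansions.

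We choose the function first and write down the metric afterwards. Given a function $v$ and a small vector field $X$ supported in the interior, away from the critical points of $v$, a pointwise formula gives a metric $\tilde g$ that equals $g$ near $\pM$ and satisfies
\[
\Delta_{\tilde g}v=\Delta_g v+\dv X .
\]
With this identity, Green's formula shows that a multiple eigenvalue can be split. The identity also shows that if $u$ is an eigenfunction and $\phi$ is a small solution of $\Delta\phi=-\dv X$, $\partial_\nu\phi=\lambda\phi$, then $u+\phi$ is an exact eigenfunction of a nearby metric. Such $\phi$ realize every value and differential at any point of $\pM$, so Sard's theorem in finitely many variables gives (2) and (3). The operator $\Lambda$ plays no role, and no operator, eigenvalue or eigenfunction is differentiated with respect to the metric.

The ingredients have the following sources. Treating one eigenvalue at a time by an open and dense condition is the scheme of Albert \cite{A1,A2}. Making a given function harmonic by choosing the metric pointwise is an idea of Calabi \cite{C}. Krauz \cite{K} uses it for Laplace eigenfunctions on surfaces with a fixed area form. Our formula \eqref{metric} is the BFGS update of numerical optimization \cite[Section 6.1]{NW}, with a factor inserted to fix the determinant. Lemma \ref{jets} is an instance of the duality argument of Lax and Malgrange \cite{L,M} for Runge approximation. See \cite{AC} for Runge approximation combined with general position, and \cite[Section 2]{PZ} for a similar $L^q$ kernel in the Dirichlet problem. Closest in spirit is the work of Agrachev, Da Ponte, Lerario and Testa \cite{ADLT}, who realize deformations of Laplace eigenfunctions on closed manifolds by nearby metrics, and who also reduce to a divergence equation away from critical points. Their proof uses the Nash--Moser theorem and takes Uhlenbeck's theorem as an input.

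Section 2 lists the classical facts we use and constructs the metric $\tilde g$. Section 3.1 proves simplicity, and Section 3.2 proves the other two properties.

\section{Preliminary Lemmas}

From now on $M$ and $k$ are as in Theorem \ref{main}. The manifold $M$ includes its boundary, and $M^\circ$ is its interior. Let $\Gk$ be the space of $C^k$ metrics on $M$ with the $C^k$ topology. It is a metrizable Baire space in which the smooth metrics are dense. We write $dV$ and $dA$ for the volume and area elements, and $\Delta=\dv\nabla$. Orthogonality and normalization of eigenfunctions refer to $L^2(\pM,dA)$.

The Steklov eigenvalues, repeated according to multiplicity, are
\[
0=\lambda_0(g)<\lambda_1(g)\le\lambda_2(g)\le\cdots\to\infty .
\]
They are the min-max values of the quotient $\int_M|\nabla v|^2dV\big/\int_{\pM}v^2dA$ on $H^1(M)$. Let $E_j(g)$ be the space of weak solutions of \eqref{steklov} with $\lambda=\lambda_j(g)$. The space $E_0(g)$ consists of the constants.

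We use three classical facts about the Laplacian. For (S) and (F) see \cite{ADN}, \cite[Section 6.7]{GT} and \cite[Chapter 2]{G}. For (U) see \cite{Ar}.

\begin{itemize}
\item[(S)] \emph{Schauder estimate.} Let $g\in\mathcal G^2$ and $0<\alpha<1$. Every weak solution of \eqref{steklov} lies in $C^{2,\alpha}(M)$ and satisfies $\|u\|_{C^{2,\alpha}}\le C\|u\|_{C^0}$, with $C$ locally uniform in $(g,\lambda)\in\mathcal G^2\times\R$.
\item[(F)] \emph{Fredholm alternative.} Let $g$ be smooth, $\lambda=\lambda_j(g)$ and $2\le p<\infty$. The map
\[
\Delta:\{\phi\in W^{2,p}(M):\partial_\nu\phi=\lambda\phi\}\to L^p(M)
\]
has kernel $E_j(g)$. Its range consists of the $F$ with $\int_MFu\,dV=0$ for all $u\in E_j(g)$. An element $\phi$ of its domain is smooth on $M$ if $\Delta\phi$ is.
\item[(U)] \emph{Unique continuation.} Let $g$ be smooth. A harmonic function on $M^\circ$ that is constant on a nonempty open set is constant.
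\end{itemize}

The first lemma gives all the continuity we need.

\begin{lemma}[Continuity]\label{cont}
Suppose $g_i\to g$ in $\Gk$. Then $\lambda_j(g_i)\to\lambda_j(g)$, and every sequence of normalized $u_i\in E_j(g_i)$ has a subsequence converging in $C^2(M)$ to a normalized element of $E_j(g)$.
\end{lemma}

\begin{proof}
The Rayleigh quotients of $g_i$ and $g$ agree up to a factor that tends to $1$ uniformly, which gives the first claim. By (S) and the Arzel\`a--Ascoli theorem, a subsequence of $u_i/\|u_i\|_{C^0}$ converges in $C^2(M)$ to a nonzero element of $E_j(g)$. The limit is harmonic, so it does not vanish identically on $\pM$. We may therefore divide by the boundary $L^2$ norms, which gives the second claim.
\end{proof}

The next lemma supplies every perturbation used in the paper.

\begin{lemma}[Prescribing a gradient]\label{deform}
Let $g$ be a smooth metric, $v$ a smooth function, and $X$ a smooth vector field with compact support in $M^\circ$. Suppose $dv(\nabla v+X)>0$ on $\supp X$. Then there is a smooth metric $\tilde g=g[v,X]$ that equals $g$ outside $\supp X$, has the same volume element as $g$, and satisfies
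\begin{equation}\label{key}
\Delta_{\tilde g}v=\Delta v+\dv X .
\end{equation}
Moreover, let $v_t$ and $X_t$ depend smoothly on $t\in\R^N$, with $X_0=0$ and all $X_t$ supported in one compact subset of $M^\circ\cap\{dv_0\ne0\}$. Then $g[v_t,X_t]$ is defined for small $t$ and tends to $g$ in $C^\infty$ as $t\to0$.
\end{lemma}

\begin{proof}
Put $Y=\nabla v+X$. On the open set where $dv(Y)>0$, let $r=dv(Y)/|\nabla v|^2$ and define the inverse metric by
\begin{equation}\label{metric}
\tilde g^{-1}=r^{-\frac1{n-1}}\left(g^{-1}-\frac{\nabla v\otimes\nabla v}{|\nabla v|^2}\right)+\frac{Y\otimes Y}{dv(Y)} .
\end{equation}
This equals $g^{-1}$ wherever $X=0$, so it extends smoothly by $g^{-1}$ to all of $M$.

In a $g$-orthonormal frame with first vector $\nabla v/|\nabla v|$, we have $Y=|\nabla v|\,(r,y)$ for some $y\in\R^{n-1}$. On a covector $(\xi_1,\xi')$, the quadratic form \eqref{metric} takes the value
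\[
r^{-\frac1{n-1}}|\xi'|^2+r\left(\xi_1+r^{-1}y\cdot\xi'\right)^2 .
\]
It is therefore positive definite with determinant $1$. So $\tilde g$ is a metric with the same volume element as $g$, and hence with the same divergence operator. Contracting \eqref{metric} with $dv$ shows that the $\tilde g$-gradient of $v$ is $Y$. This gives \eqref{key}.

The last assertion holds because \eqref{metric} is a smooth function of $(dv,X)$ where $dv(Y)>0$.
\end{proof}

Since $\tilde g=g$ near $\pM$, the two metrics have the same $\nu$ and the same $dA$.

\section{Main Results}

A set is \emph{residual} if it contains a countable intersection of open dense sets. We treat one eigenvalue at a time, so fix $j\ge1$.

\begin{defi}
A function $f\in C^2(\pM)$ is \emph{nondegenerate} if it is Morse and has zero as a regular value. We set
\begin{align*}
\mathcal S_j&=\{g\in\Gk:\ \lambda_{j-1}(g)<\lambda_j(g)<\lambda_{j+1}(g)\},\\
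\mathcal N_j&=\{g\in\mathcal S_j:\ u|_{\pM}\text{ is nondegenerate for }0\ne u\in E_j(g)\}.
\end{align*}
\end{defi}

Thus $g\in\mathcal S_j$ exactly when $\dim E_j(g)=1$. Nondegeneracy of $f$ means that $f$ is transverse to $0\in\R$ and $df$ is transverse to the zero section of $T^*\pM$. Since $\pM$ is compact, this is an open condition in $C^2(\pM)$.

We need Sard's theorem in its usual parametric form \cite[Chapter 2, \S3]{GuP}.

\begin{thm}\label{sard}
Let $P$ and $Q$ be finite dimensional manifolds without boundary, and let $F:\R^N\times P\to Q$ be a smooth map transverse to a submanifold $Z\subset Q$. Then $F(t,\cdot)$ is transverse to $Z$ for almost every $t\in\R^N$.
\end{thm}

\subsection{Simplicity of Steklov eigenvalues}

\begin{thm}\label{simple}
Every nonempty open set $\mathcal O\subset\Gk$ contains a smooth metric that belongs to $\mathcal S_j$.
\end{thm}

\begin{proof}
Among the smooth metrics in $\mathcal O$, choose $g$ with $m=\dim E_j(g)$ as small as possible. Suppose $m\ge2$, and take orthonormal $u,w\in E_j(g)$. Both are non-constant, so by (U) the open sets $\{du\ne0\}$ and $\{dw\ne0\}$ are dense. Choose a smooth function $\chi\ge0$, not identically zero, with compact support in $M^\circ\cap\{du\ne0\}\cap\{dw\ne0\}$. Then $X=\chi\nabla w$ satisfies
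\begin{equation}\label{pos}
\int_M w\dv X\,dV=-\int_M\chi|\nabla w|^2\,dV\ne0 .
\end{equation}

Let $g_t=g[u,tX]$ for small $t\ne0$, so that $\Delta_{g_t}u=t\dv X$ by \eqref{key}. For $z\in E_j(g_t)$, Green's formula in the metric $g_t$ gives
\begin{equation}\label{green}
t\int_M z\dv X\,dV=\big(\lambda_j(g)-\lambda_j(g_t)\big)\int_{\pM}zu\,dA .
\end{equation}
The metric $g_t$ is smooth and lies in $\mathcal O$ for small $t$, so $\dim E_j(g_t)\ge m$. Hence $E_j(g_t)$ contains $m-1$ orthonormal functions orthogonal to $u$. By \eqref{green}, each of them satisfies $\int_Mz\dv X\,dV=0$.

By Lemma \ref{cont}, along some sequence $t\to0$ these functions converge in $C^2(M)$ to an orthonormal basis of the orthogonal complement of $u$ in $E_j(g)$. So $\int_Mz\dv X\,dV=0$ for every $z$ in that complement. Taking $z=w$ contradicts \eqref{pos}. Therefore $m=1$.
\end{proof}

\subsection{Zeros and critical points on the boundary}

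Let $g\in\mathcal S_j$ be smooth, let $\lambda=\lambda_j(g)>0$, and let $u$ span $E_j(g)$. Since $u$ is non-constant, there is an open coordinate ball $B\subset M^\circ$ on which $du\ne0$. Let $\mathfrak X$ be the space of smooth vector fields with compact support in $B$. Let $\mathcal V$ be the vector space of all $\phi\in C^\infty(M)$ such that, for some $X\in\mathfrak X$,
\begin{equation}\label{V}
\left\{
\begin{aligned}
\Delta\phi+\dv X&=0 &&\text{in } M,\\
\partial_\nu\phi&=\lambda\phi &&\text{on } \pM .
\end{aligned}
\right.
\end{equation}

\begin{lemma}\label{jets}
For every $x\in\pM$, the linear map
\[
\mathcal V\to\R\times T_x^*\pM,\qquad \phi\mapsto\big(\phi(x),\,d(\phi|_{\pM})_x\big)
\]
is onto.
\end{lemma}

\begin{proof}
Let $a\in\R$ and $\xi\in T_x\pM$ be such that $T\phi=a\phi(x)+d\phi_x(\xi)$ vanishes on $\mathcal V$. We must show that $a=0$ and $\xi=0$.

Fix $p>n$ and put $\mathcal W=\{\phi\in W^{2,p}(M):\partial_\nu\phi=\lambda\phi\}$. The functional $T$ is bounded on $\mathcal W$, because $W^{2,p}(M)\subset C^1(M)$. By (F), the map $\Delta:\mathcal W\to L^p(M)$ has closed range and kernel $\R u$. Also $Tu=0$, since $u\in\mathcal V$. Hence $\Delta\phi\mapsto T\phi$ is a well defined bounded functional on the range. By the Hahn--Banach theorem there is $G\in L^q(M)$, $q=p/(p-1)$, with
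\begin{equation}\label{rep}
T\phi=\int_MG\,\Delta\phi\,dV\qquad\text{for all }\phi\in\mathcal W .
\end{equation}
The left side vanishes for $\phi\in C_c^\infty(M^\circ)$. By Weyl's lemma, $G$ is smooth and harmonic in $M^\circ$.

Let $X\in\mathfrak X$ satisfy $\int_Mu\dv X\,dV=0$. By (F), problem \eqref{V} has a smooth solution $\phi$. It lies in $\mathcal V$, so \eqref{rep} gives $\int_MG\dv X\,dV=0$. A linear functional that vanishes on the kernel of another is a multiple of it. So there is $c\in\R$ with
\[
\int_M(G-cu)\dv X\,dV=0\qquad\text{for all }X\in\mathfrak X .
\]
Thus $G-cu$ equals a constant $b$ on $B$, and by (U) on all of $M^\circ$. Substituting $G=cu+b$ in \eqref{rep} and using Green's formula, we obtain
\[
T\phi=b\int_M\Delta\phi\,dV=b\lambda\int_{\pM}\phi\,dA\qquad\text{for all }\phi\in\mathcal W .
\]

Every $f\in C^\infty(\pM)$ is the boundary value of some $\phi\in\mathcal W$: take $(1-\lambda s)f$ in a collar, where $s$ is the distance to $\pM$, and cut it off. Hence
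\[
af(x)+df_x(\xi)=b\lambda\int_{\pM}f\,dA\qquad\text{for all }f\in C^\infty(\pM).
\]
A function $f$ that vanishes near $x$ and has nonzero integral gives $b\lambda=0$. The left side therefore vanishes for all $f$, so $a=0$ and $\xi=0$.
\end{proof}

\begin{thm}\label{nondeg}
The set $\mathcal N_j$ is open and dense in $\Gk$.
\end{thm}

\begin{proof}
Suppose $g_i\to g\in\mathcal N_j$ with $g_i\notin\mathcal N_j$. By Lemma \ref{cont}, $g_i\in\mathcal S_j$ for large $i$, and along a subsequence normalized generators of $E_j(g_i)$ converge in $C^2$ to a generator of $E_j(g)$. Their boundary values are then eventually nondegenerate, a contradiction. So $\mathcal N_j$ is open.

Now let $\mathcal O\subset\Gk$ be open and nonempty. By Theorem \ref{simple} it contains a smooth $g\in\mathcal S_j$. Take $\lambda$, $u$, $B$ and $\mathcal V$ as above. If finitely many elements of $\mathcal V$ span $\R\times T_x^*\pM$ under the map of Lemma \ref{jets}, then they do so at all nearby points. By that lemma and the compactness of $\pM$, there are $\phi_1,\dots,\phi_N\in\mathcal V$ that do so at every $x\in\pM$. Let $X_1,\dots,X_N$ be corresponding vector fields in \eqref{V}. For $t\in\R^N$ put
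\[
u_t=u+\sum_{i=1}^N t_i\phi_i,\qquad f_t=u_t|_{\pM}.
\]
By the choice of the $\phi_i$, the maps $(t,x)\mapsto f_t(x)\in\R$ and $(t,x)\mapsto(df_t)_x\in T^*\pM$ are submersions. By Theorem \ref{sard}, $f_t$ is nondegenerate for almost every $t$.

For small $t$, let $g_t=g\big[u_t,\sum_i t_iX_i\big]$. By \eqref{key} and \eqref{V},
\[
\Delta_{g_t}u_t=0\ \text{ in }M,\qquad \partial_\nu u_t=\lambda u_t\ \text{ on }\pM .
\]
So $u_t$ is a Steklov eigenfunction of $g_t$ with eigenvalue $\lambda$. Since $g_t\to g$, for small $t$ we have $g_t\in\mathcal O$ and, by Lemma \ref{cont}, $\lambda_{j-1}(g_t)<\lambda<\lambda_{j+1}(g_t)$. It follows that $\lambda=\lambda_j(g_t)$, that $g_t\in\mathcal S_j$, and that $u_t$ spans $E_j(g_t)$. Hence $g_t\in\mathcal O\cap\mathcal N_j$ for almost every small $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{nondeg}, the set $\bigcap_{j\ge1}\mathcal N_j$ is residual in $\Gk$. Every non-constant eigenfunction belongs to $E_j(g)$ for some $j\ge1$, so every $g$ in this set has properties (1), (2) and (3).
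\end{proof}

\begin{remark}
By (U), the support of $\chi$ and the ball $B$ can be placed in any given nonempty open set $\Omega\subset M^\circ$. The same proof therefore shows that (1), (2) and (3) are generic among the smooth metrics that agree with a given smooth metric outside $\Omega$ and share its volume element.
\end{remark}

\end{document}
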